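# Exact balances and the scaling of momentum transport in Taylor–Couette and pipe flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the Navier–Stokes equations bounds on the torque $G$ in Taylor–Couette flow and on the pressure drop $p'$ in pipe flow, which Eckhardt, Grossmann and Lohse [Eur. Phys. J. B 18, 541 (2000)] described with a fitted exponent. For axisymmetric flow a transported scalar supplies a second balance, and the exponent falls below the value 2 of the known bounds. In a smooth or corrugated periodic pipe, all steady axisymmetric flows obey $p'\lesssim Re^{5/3}$. For arbitrary time dependence we find $p'\lesssim Re+Re_w^{3/2}(\ln Re_w)^{1/2}$, where $Re_w$ measures the peak wind. Axisymmetric Taylor–Couette flow with $N$ plumes per gap width, steady or not, obeys $G\lesssim Re+N^{1/3}Re^{5/3}$. For general three-dimensional flow we show that the optimal energy bounds of both systems are governed at large $Re$ by a single constant. This proves the dependence on the radius ratio that Kumar found numerically. The exponent of three-dimensional turbulence remains open.

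## 1. Introduction

How does the force needed to drive a flow grow with its speed? For Taylor–Couette (TC) flow between radii $a<b$, with the outer cylinder at rest, the question concerns the torque $G=T/\rho\nu^2L$ as a function of $Re=\Omega a(b-a)/\nu$. For a pipe of radius $R$ with mean velocity $U$ and pressure gradient $\Delta p$, it concerns $p'=\Delta p\,R^3/\rho\nu^2$ as a function of $Re=2RU/\nu$.

Eckhardt, Grossmann and Lohse (EGL) [1] fitted the data [2] for both systems to
$$c_1Re^{3/2+5\xi/2}+c_2Re^{2+3\xi},$$
with $\xi=-0.051$ for TC flow and $\xi=-0.041$ for the pipe. Having only the energy balance at their disposal, they could not calculate $\xi$. The theory was later recast in terms of the angular velocity current [3] and supplemented by logarithmic boundary layers [4]. These versions also rest on modelling assumptions.

Without such assumptions one has the bounds of Howard and Busse [5] and the equivalent background method [6,7]. Their optimal values have been computed for plane Couette flow [8,9], the pipe [10] and TC flow [11,12]. The exponent is always 2. Kumar [12] observed that his TC results collapse onto a simple function of the radius ratio, and left the reason open. For corrugated pipes the method does not even give the exponent 2 [13].

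The exponent $5/3$ was proposed for TC flow from marginal stability [14], and it appears in formal asymptotics of steady Taylor vortices [15]. The rigorous results with exponents below 2 that we know of in the literature require a separable velocity field [5,16], or a steady flow without backflow in a straight pipe [17].

We aim to find out exactly what the energy balance gives, and what a second balance adds. Section 2 treats TC flow, first in general and then with axial symmetry. Section 3 does the same for the pipe. Section 4 compares the results with the empirical friction laws, and section 5 concludes.

## 2. Taylor–Couette flow

We use units with $\nu=\rho=b-a=1$ and put $\eta=a/b$. The flow has axial period $L$. A bar denotes the average over $\varphi$, $z$ and a long time $t$. The energy is bounded in time at fixed $Re$, so time derivatives leave remainders that vanish as $t\to\infty$, and we omit them. Constants $C$ may depend on $\eta$.

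Let $\omega(r)=\overline{u_\varphi}/r$, so that $\omega(a)=\Omega$ and $\omega(b)=0$. Let $\tilde u=u-\bar u$ and $J=G/2\pi$. The balances of angular momentum and energy are
$$J=r^2\,\overline{\tilde u_r\tilde u_\varphi}-r^3\partial_r\omega ,\tag{1}$$
$$J\Omega\ \ge\ \int_a^b\Big[\overline{|\nabla\tilde u|^2}+r^2(\partial_r\omega)^2\Big]r\,dr .\tag{2}$$
They also hold for Leray–Hopf weak solutions.

Only quadratic means of $\tilde u$ enter. We therefore call any weighted family of incompressible fields that vanish on the walls and are periodic along them an *ensemble*, and let the bar include the sum or integral over the family. When two ensembles are joined, their stresses add and their dissipations add.

Let $G_{\max}$ be the supremum of $2\pi J$ over all profiles and ensembles satisfying (1) and (2). This is the optimal bound of the Howard–Busse and background methods [7].

### The optimal energy bound

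Consider ensembles $v$ in the half-space $y>0$, with coordinates $(x_1,y,x_3)$ and stress $s(y)=\overline{v_1v_2}$. Define
$$W_Y[v]=\int_0^Y\Big[\overline{|\nabla v|^2}+(1-s)^2\Big]dy,\qquad B=\inf_v W_\infty[v].\tag{3}$$
If $D$ denotes the integral of the first term, then $|s|\le yD/2$. Hence $W_\infty\ge D+2/(3D)$ and $B>0$. Step (i) below shows that $B$ is finite.

**Result 1.** *For every radius ratio,*
$$\lim_{Re\to\infty}\frac{G_{\max}}{Re^2}=\frac{2\pi}{B^2}\,\frac{\eta^2}{(1-\eta)^2(1+\eta^2)^2}.\tag{4}$$

The idea is that the two walls decouple, because stress can be carried through the bulk at negligible cost. This picture goes back to Busse's formal solutions [5].

*(i) Carrying a stress far from the wall.* Let $\sigma\in H^1$ be supported in $[\lambda,4\lambda]$. Fix a smooth function $\beta$ that equals 1 on $[1,4]$ and is supported in $[1/2,8]$. For $k\in[1/\lambda,2/\lambda]$, the roll
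$$v=\Big(2\mu\,\sigma\cos kx_3,\ \ \frac{\beta(y/\lambda)}{\mu}\cos kx_3,\ \ -\frac{\beta'(y/\lambda)}{\mu k\lambda}\sin kx_3\Big)$$
is incompressible and has stress $\sigma$. By Poincaré's inequality its dissipation is at most $C(\mu^2\|\sigma'\|_2^2+\mu^{-2}\lambda^{-1})$. For the best $\mu$ this is
$$C\lambda^{-1/2}\|\sigma'\|_2 .\tag{5}$$

Now suppose that $\sigma$ vanishes for $y<\lambda$ and that $|\sigma|+y|\sigma'|\le C$. Split it by a dyadic partition of unity and apply (5) to each piece. This gives an ensemble with stress $\sigma$ and dissipation at most $C/\lambda$.

*(ii) Cutting off a wall layer.* Let $v$ be given on $0<y<Y$, where $Y\ge16$, with dissipation $D$. Put
$$A=\int_0^y(v_1,v_3)\,dy',\qquad h=\overline{|\nabla v|^2}+\frac{\overline{|v|^2}+\overline{|\nabla A|^2}}{y^2}+\frac{\overline{|A|^2}}{y^4}.$$
Hardy's inequality gives $\int_0^Yh\,dy\le CD$. One of the dyadic slabs $[\lambda,2\lambda]\subset[\sqrt Y,Y]$ therefore has
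$$e=\int_\lambda^{2\lambda}h\,dy\le CD/\ln Y .$$

Let $\kappa(y)$ be a fixed smooth function of $y/\lambda$ that falls from 1 to 0 across this slab. Define $\hat v$ by the tangential part $\partial_y(\kappa A)$ and the normal part $\kappa v_2$. It is incompressible, equals $v$ below the slab and vanishes above it. Its dissipation in the slab is at most $Ce$.

At every height in the slab, $\overline{|v|^2}+\overline{|\hat v|^2}\le C\lambda e$. Thus $\sigma=\kappa s-\hat s$ is supported in the slab and satisfies $\|\sigma'\|_2\le C\lambda^{1/2}e$. By (5), a roll with dissipation at most $Ce$ carries this stress. Joining it to $\hat v$ gives an ensemble $v^\flat$ with bounded support, stress $\kappa s$, and dissipation at most $(1+C/\ln Y)D$.

If we also join rolls with stress $1-\kappa$, the total stress becomes $1-\kappa(1-s)$. The definition of $B$ then gives, for every $v$,
$$B\le(1+C/\ln Y)\,W_Y[v]+CY^{-1/2}.\tag{6}$$

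*(iii) Upper bound.* At the wall $r_0=a$ or $b$, let $u_*=J^{1/2}/r_0$ and set
$$(x_1,y,x_3)=u_*\big(\pm r_0\varphi,\ |r-r_0|,\ z\big),\qquad v=\frac1{u_*}\Big(\pm\tilde u_\varphi,\ \pm\frac r{r_0}\tilde u_r,\ \frac r{r_0}\tilde u_z\Big),\tag{7}$$
with the upper signs at the inner wall. This map preserves incompressibility exactly.

With $\sigma=r^2\overline{\tilde u_r\tilde u_\varphi}/J$ we have $s=(r_0/r)\sigma$, and (1) reads $\partial_r\omega=-J(1-\sigma)/r^3$. Fix $Y$ and let $J\to\infty$. In the layer $y<Y$ the metric factors tend to 1. The curvature terms in the gradient are $O(|v|/u_*)$ and are controlled by Poincaré's inequality. The layer therefore contributes
$$J^{3/2}r_0^{-2}\big[(1+o(1))\,W_Y[v]+o(1)\big]\tag{8}$$
to the right side of (2), uniformly in $v$.

We add the two layers, use (6), and then let $Y\to\infty$. This gives
$$\Omega\ge(B-o(1))\,J^{1/2}(a^{-2}+b^{-2}).$$
Since $Re=\Omega a$ and $a=\eta/(1-\eta)$, this is the upper half of (4).

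*(iv) Lower bound.* Given $\delta>0$, apply step (ii) with large $Y$ to a near minimizer of (3). We obtain $\lambda>1/\delta$ and an ensemble $v^\flat$, with stress $s^\flat$, such that
$$\int_0^\infty\Big[\overline{|\nabla v^\flat|^2}+(\kappa-s^\flat)^2\Big]dy<B+\delta .$$

Different Fourier modes along the wall contribute additively to dissipation and stress. The sum or integral over modes is a limit of finite positive combinations, with uniform convergence of the stress. We may thus assume that $v^\flat$ has finitely many modes.

The wave vectors allowed on a cylinder form a lattice of mesh $O(1/u_*)$. Each mode can be moved onto it by stretching $x_1,x_3$ and $v_1,v_3$ by factors that tend to 1. We then place one copy on each cylinder by means of (7), and call the two cutoffs $\kappa_a$ and $\kappa_b$.

Next we join rolls that carry $\sigma=1-\kappa_a-\kappa_b$. Within a small fixed distance of the walls we use the dyadic rolls of step (i), mapped by (7), at a cost $CJ^{3/2}/\lambda$. The remaining central part of $\sigma$ is a fixed smooth function. One axisymmetric roll of the same form carries it at a cost $O(J)$.

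Equation (1) with $\omega(b)=0$ now defines a profile with $\omega(a)=O(J^{1/2})$. One more central roll, with $\sigma=O(J^{-1/2})$, moves $\omega(a)$ to any prescribed value of this order. It adds only $O(J)$ to the right side of (2).

By (8), for large $J$ the right side of (2) is at most $(B+C\delta)J^{3/2}(a^{-2}+b^{-2})$. So all constraints hold with $\Omega=(B+C\delta)J^{1/2}(a^{-2}+b^{-2})$. Letting $\delta\to0$ completes the proof of (4). ∎

For plane Couette flow the same proof, without curvature terms, shows that the optimal dissipation coefficient tends to $1/(4B^2)$.

### A second balance

By (4), the balances (1) and (2) cannot give an exponent below 2. In axisymmetric flow there is more information. The angular momentum $\Gamma=ru_\varphi$ obeys
$$\partial_t\Gamma+u\cdot\nabla\Gamma=\Delta\Gamma-\frac2r\,\partial_r\Gamma .$$
The maximum principle preserves $0\le\Gamma\le\Omega a^2$, and any initial excess decays exponentially. We may therefore use these limits in long-time averages.

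Let $2n(r,t)$ be the number of sign changes of $u_r$ in one axial period, and put $N=\sup_r\bar n/L$. This is the mean number of outflow plumes per gap width of cylinder length. The plumes may have any shape, and they may move, appear and disappear.

**Result 2.** *Every axisymmetric TC flow satisfies, with $C$ independent of $L$,*
$$G\le C\big(Re+N^{1/3}Re^{5/3}\big).\tag{9}$$

To prove this, let $\psi=\int_a^r r'u_z\,dr'$, so that $ru_r=-\partial_z\psi$. On an interval where $\psi$ is monotone in $z$, the square of its increment is at most $4\int|\psi\,\partial_z\psi|\,dz$. There are $2n$ such intervals. The Cauchy–Schwarz inequality, applied first over the intervals and then in time, gives
$$\Big(\overline{|\partial_z\psi|}\Big)^2\le 8N\,\overline{|\psi\,\partial_z\psi|}.\tag{10}$$

The meridional flow dissipates at most the total power $J\Omega$, and it vanishes at $r=a$. With $y=r-a$ we thus have
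$$\overline{(\partial_z\psi)^2}\le Cy\,J\Omega,\qquad\overline{\psi^2}\le Cy^3J\Omega .$$
Together with (10) and the bound on $\Gamma$, this gives
$$r^2\,\overline{\tilde u_r\tilde u_\varphi}=r\,\overline{u_r\Gamma}\le C\,\Omega\,y\,(NJ\Omega)^{1/2}.$$

Following Seis [18], we average the balance over a wall layer. Divide (1) by $r^3$, integrate over $0<y<\delta\le1$, and use $\omega\ge0$. The result is
$$J\le C\Omega\big[\delta^{-1}+\delta\,(NJ\Omega)^{1/2}\big].$$
The choice $\delta=\min\{1,(NJ\Omega)^{-1/4}\}$ gives $J\le C\Omega[1+(NJ\Omega)^{1/4}]$, and (9) follows. ∎

## 3. Pipe flow

We now take $\nu=\rho=R=1$. Then $Re=2U$, the laminar pressure drop is $p'=4Re$, and the friction velocity is $u_*=(p'/2)^{1/2}$. The counterparts of (1) and (2) are
$$\overline{\tilde u_r\tilde u_z}-\partial_r\bar u_z=u_*^2r,\qquad u_*^2U\ge\int_0^1\Big[\overline{|\nabla\tilde u|^2}+(\partial_r\bar u_z)^2\Big]r\,dr .$$
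Let $p'_{\max}$ be the supremum of the pressure drops they allow.

**Result 3.** *With the constant $B$ of (3),*
$$\lim_{Re\to\infty}p'_{\max}/Re^2=1/(2B^2).\tag{11}$$

For the proof, replace (7) by
$$(x_1,y,x_3)=u_*(-z,\,1-r,\,\varphi),\qquad v=u_*^{-1}(-r\tilde u_z,\,-r\tilde u_r,\,\tilde u_\varphi).$$
Step (iii) gives $U\ge(B-o(1))u_*$.

In step (iv) only the central roll changes, because it must be regular on the axis. It has to carry a stress $u_*^2r\sigma(r)$, where $\sigma$ is fixed and smooth, equals 1 near the axis and vanishes near the wall. Take a compactly supported incompressible cross flow that is uniform on the support of $\sigma$, so that $\tilde u_r=u_*\cos\varphi$ there. Add $\tilde u_z=2u_*r\sigma\cos\varphi$.

This roll costs $O(u_*^2)$, and so does the further roll that adjusts the mean velocity. Both are negligible against the wall contribution $Bu_*^3$, and (11) follows. ∎

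### A second balance

For the rest of this section the wall may be any axially periodic surface of revolution that encloses the cylinder $r<1$. Smooth pipes, corrugated pipes and pipes with orifice plates are included. We define $U$ as the volume flux divided by $\pi$.

We consider axisymmetric flow without swirl, since in a pipe at rest any swirl dies out. As usual in this class, the solution is smooth, and its velocity and gradient in the interior are bounded in time at fixed $Re$. No uniformity of these bounds in $Re$ is assumed.

The quantity $\zeta=(\partial_zu_r-\partial_ru_z)/r$ is a transported scalar [19]:
$$\partial_t\zeta+u\cdot\nabla\zeta=\Delta\zeta+\frac2r\,\partial_r\zeta .\tag{12}$$
On the axis $u_r=0$ and $\Delta u_z=-2\zeta$. The inertial term $u_z\partial_zu_z$ and the periodic part of the pressure gradient have zero mean there. The axial momentum equation therefore gives
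$$p'=2\,\bar\zeta\big|_{r=0}.\tag{13}$$
This is the known relation between pressure drop and vorticity flux [20], evaluated where the flux is purely viscous.

A large pressure drop thus requires intense vorticity on the axis. By (12), that vorticity must come from the wall, and viscosity weakens it on the way. We now quantify this.

Define the wind as $w=u-2U(1-r^2)e_z$. Let $U_q^q$ be the mean of $|w|^q$ over time and over the shell $1/4\le r\le3/4$, and put $Re_q=2U_q$. We write $Re_w=2\sup|w|$ for the peak value in the shell. Unlike the wind of EGL, this one refers to the instantaneous field.

**Result 4.** *There is an absolute constant $C$, independent of the wall shape and the period, such that for $4\le q<\infty$*
$$|p'-4Re|\le C\,Re_q\,\big[q(Re_q+q)\big]^{\frac12+\frac3{2q-2}}.\tag{14}$$
*In particular, for $Re_w\ge e^4$,*
$$|p'-4Re|\le C\,Re_w^{3/2}(\ln Re_w)^{1/2}.\tag{15}$$

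To prove this, put
$$\theta=\zeta-4U=(\partial_zw_r-\partial_rw_z)/r .$$
It also solves (12), and (13) becomes $p'-4Re=2\bar\theta|_{r=0}$. Set $m=2q/3$ and $k=m-2/3\ge2$. These exponents satisfy
$$\frac1q+\frac km=1,\qquad\frac1q+\frac12+\frac{m-1-k/2}{m}=1 .\tag{16}$$

Fix a smooth function $\phi(r)\in[0,1]$ that is supported in the shell and equals 1 near $r=1/2$. Let $\chi=1$ for $r\le1/2$ and $\chi=\phi$ for $r\ge1/2$. Write $\langle\cdot\rangle=\int\overline{(\cdot)}\,r\,dr$, and define
$$g=\phi|\theta|,\qquad X=\langle g^m\rangle^{1/m},\qquad D=k(k-1)\big\langle\chi^{k+2}|\theta|^{k-2}|\nabla\theta|^2\big\rangle .$$

Multiply the equation for $\theta$ by $k\chi^{k+2}|\theta|^{k-2}\theta$ and average. The last term of (12) produces a contribution from the axis:
$$D+2\,\overline{|\theta|^k}\big|_{r=0}=\Big\langle|\theta|^k\Big(w_r\partial_r+\partial_r^2-\frac1r\partial_r\Big)\chi^{k+2}\Big\rangle .$$
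The right side is at most $C\langle(k|w|+k^2)g^k\rangle$. Hölder's inequality with the first relation in (16) gives
$$D+2\,\overline{|\theta|^k}\big|_{r=0}\le CKX^k,\qquad K=k(U_q+k).\tag{17}$$

Next we use that $r\theta$ is the curl of $w$, so that large vorticity at moderate speed needs large gradients. A related mechanism underlies the enstrophy decay of bounded planar flows [21]. Integration by parts gives
$$\begin{aligned}X^m&=\int\overline{\phi^m|\theta|^{m-2}\theta\,(\partial_zw_r-\partial_rw_z)}\,dr\\&\le Ck\big\langle|w|\,\phi^m|\theta|^{m-2}|\nabla\theta|\big\rangle+Ck\big\langle|w|\,g^{m-1}\big\rangle .\end{aligned}$$

The first integrand is the product of the three factors $|w|$, $\phi^{1+k/2}|\theta|^{k/2-1}|\nabla\theta|$ and $g^{m-1-k/2}$. We apply Hölder's inequality with the second relation in (16), and use $\phi\le\chi$. In the second term we use $m<q$. This gives
$$X^m\le CU_q\,D^{1/2}X^{m-1-k/2}+Ck\,U_q\,X^{m-1}.$$

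Insert $D\le CKX^k$ from (17) and note that $k\le K^{1/2}$. It follows that $X\le CU_qK^{1/2}$. Returning to (17), we obtain
$$|\bar\theta|_{r=0}\le(CK)^{1/k}X\le CU_q\,K^{1/2+1/k}.$$
Since $1/k=3/(2q-2)$, this is (14). The choice $q=\ln Re_w$, together with $Re_q\le Re_w$, gives (15). ∎

If $U_q\lesssim U$ for a single $q>4$, then $p'\lesssim Re^{3q/(2q-2)}$, and the exponent is below 2. Nothing is assumed about the boundary layer, which may separate or be chaotic. For steady flow no assumption on the wind is needed either.

**Result 5.** *Every steady axisymmetric flow in a periodic pipe, and every axisymmetric travelling wave in a straight pipe, satisfies*
$$p'\le C\big(Re+Re^{5/3}\big),\tag{18}$$
*where $C$ depends on the period $L$ but not otherwise on the wall.*

For the proof, let $E^2$ be the dissipation in one period divided by $2\pi L$. The energy balance reads $E^2=p'Re/4$.

For $r<1$ the axial mean of $u_r$ vanishes, so $\max_z|u_r|^2\le L^2\,\overline{(\partial_zu_r)^2}$. By Chebyshev's inequality there is a set $S\subset[1/2,3/4]$ of measure at least $1/8$ on which $\max_z|u_r|\le CE$.

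Take $\chi(r)=1-|S\cap[0,r]|/|S|$. Its derivative is bounded by 8 and vanishes almost everywhere outside $S$. Multiplying (12) by $\chi^2\zeta$ gives
$$\big\langle\chi^2|\nabla\zeta|^2\big\rangle+\overline{\zeta^2}\big|_{r=0}=\Big\langle\chi\chi'\Big(u_r\zeta^2-2\zeta\,\partial_r\zeta-\frac2r\zeta^2\Big)\Big\rangle .$$
Since $|\zeta|\le C|\nabla u|$ for $r\ge1/4$, Young's inequality yields
$$\langle\chi^2|\nabla\zeta|^2\rangle\le C(1+E)E^2 .$$

We now adapt an argument of Gilbarg and Weinberger [22]. In the frame where the flow is steady, (12) is elliptic, and its right side is the Laplacian in five dimensions. By the maximum principle and (13), every radius $r\in[1/4,1/2]$ satisfies
$$\frac{p'^2}{4}\le\max_z\zeta^2(r,z)\le\overline{\zeta^2}+2L\,\overline{|\zeta\,\partial_z\zeta|}.$$
Integrating over these radii, where $\chi=1$, gives $p'^2\le CE^2(1+E)^{1/2}$. With the energy balance this becomes $p'\le C\,Re\,[1+(p'Re)^{1/4}]$, and (18) follows. ∎

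## 4. The skin friction law

We first compare Results 1 and 3 with the published computations. The plane Couette value $1/(4B^2)\approx0.008553$ [8,9] corresponds to $B\approx5.41$. This number is a numerical extrapolation and is not used in any proof. It leaves no freedom in the other two systems.

In terms of $Nu=G/G_{\rm lam}$ and $Ta=(1+\eta)^6Re^2/64\eta^4$, equation (4) reads
$$Nu_{\max}\simeq\frac4{B^2}\,\frac{\eta^3}{(1+\eta)^2(1+\eta^2)^2}\,Ta^{1/2}.$$
This is exactly the function of $\eta$ observed by Kumar. The prefactor is $0.137$, against his extrapolated $0.135$ [12]. For the pipe, (11) gives a Darcy friction factor $8/B^2=0.274$, against the computed $0.27\pm0.01$ [10]. Results 1 and 3 explain these values but do not lower them.

The argument also constrains the model of EGL. By (6) and (8), a layer of fixed large thickness in viscous units dissipates at least of order $G^{3/2}$. For $G\sim Re^{2+3\xi}$, this exceeds their Blasius estimate $Re^{5(1+\xi)/2}$ whenever $\xi>-1/4$. With the fitted $\xi$, their first term therefore cannot represent the dissipation near the wall as $Re\to\infty$.

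Finally, let $f=G/Re^2$ or $f=p'/Re^2$. The Prandtl–von Kármán law gives $f\sim(\ln Re)^{-2}$, the EGL fit gives $f\sim Re^{3\xi}$, and measurements in rough pipes give $f\to$ const. For axisymmetric flow we have proved the following.

| Flow | Bound on $f$ |
|---|---|
| TC, any time dependence, bounded $N$ | $Re^{-1/3}$ |
| Pipe, steady or travelling, fixed period | $Re^{-1/3}$ |
| Pipe, any time dependence, $U_q\lesssim U$ with $q>4$ | $Re^{-(q-4)/(2q-2)}$ |
| Pipe, any time dependence, $Re_w\lesssim Re$ | $Re^{-1/2}(\ln Re)^{1/2}$ |

All four bounds lie below the logarithmic law by a power of $Re$. The first two correspond to $\xi\le-1/9$, and they establish the exponent $5/3$ as an upper limit.

To follow the EGL fits, an axisymmetric TC flow would need $N\gtrsim Re^{0.54}$ plumes. An axisymmetric pipe flow would need a peak wind of about $Re^{0.25}$ times its mean velocity. In a rough pipe, a constant friction factor requires either a loss of axial symmetry or the divergence of $U_q/U$ for every $q>4$.

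## 5. Conclusions

The mean momentum and energy balances reduce, at large $Re$, to one half-space problem that is common to TC and pipe flow. They give the exponent 2, with the prefactors (4) and (11). In axisymmetric flow, the transport of $ru_\varphi$ or of $\zeta$ provides the further information that EGL lacked. It leads to the exponents $5/3$ and, up to a logarithm, $3/2$, with no fitted parameter.

These results fall short of a calculation of the measured $\xi$. They are upper bounds, and we have not shown that solutions attain them. The smaller exponents require axial symmetry, which the experiments do not have. For unsteady flow they also involve the plume number or a moment of the wind, and we have not bounded either a priori. In a smooth pipe we know of no persistent axisymmetric flow other than the laminar one, so Results 4 and 5 say most about corrugated pipes. For three-dimensional turbulence a replacement for the transported scalar has yet to be found.
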